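\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{The second derivative of relative entropy\\ along a modular inclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ciolli, Longo, Ranallo and Ruzzi showed that, along a half-sided modular inclusion, the vacuum relative entropy of a coherent state is convex and has an absolutely continuous derivative. We prove this for every normal state of finite entropy and every half-sided modular inclusion of von Neumann algebras. Convexity and continuous differentiability are known in this generality; the new point is that the second derivative has no singular part. This determines exactly which functions occur as entropy functions. We also bound the second derivative from above: for $1\le q<\infty$, its $L^q$ norm is at most a universal constant times the moment of order $2-1/q$ of the translation generator. The bound fails for $q=\infty$. The results apply to KMS states of Quantum Field Theories, free or not, on stationary spacetimes.
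\end{abstract}

\section{Introduction}
The Quantum Null Energy Condition, QNEC, bounds the null energy density at a point by a second variation of entropy \cite{BFLW}. In terms of Araki's relative entropy $S(\lambda)$ between a given state and the vacuum, on a region that recedes in a null direction, it reads
\[
\frac{d^2}{d\lambda^2}S(\lambda)\geq 0\, .
\]
The natural setting for this inequality is a half-sided modular inclusion of von Neumann algebras, where it is usually understood as the convexity of $S$. Convexity, however, only makes $S''$ a positive measure. In this paper we show that $S''$ is always a function, and we estimate its size.

For coherent states the picture is complete. Ciolli, Longo, Ranallo and Ruzzi \cite[Thm.~2.8]{CLRR} considered a half-sided modular inclusion of standard subspaces and an arbitrary one-particle vector. They proved that the entropy function is convex and that, on the interior of the set where it is finite, it is $C^1$ with absolutely continuous derivative. Their proof reduces to the Schr\"odinger representation, where $S''$ is the square of the derivative of a classical wave.

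No such wave is available for a general state. Following an idea of Wall \cite{Wall}, Ceyhan and Faulkner \cite{CF} proved convexity for states with a purification of finite null energy; Hollands and Longo \cite{HL} gave a shorter proof under stronger assumptions. Recently Faulkner \cite[Thm.~1]{F} proved convexity and continuous differentiability for all normal states, and also treated reference weights. Thus $S''$ has no atoms, but it could still be, say, a Cantor measure. The sandwiched R\'enyi divergences of order greater than one are convex too \cite{KR,F2}, and those of integer order are even analytic \cite{KR}. This analyticity has no counterpart for the relative entropy.

Our main abstract result is that the theorem of \cite{CLRR} holds for all normal states and all half-sided modular inclusions. If $S(\lambda_0)<\infty$, then
\begin{equation}\label{intro1}
S(\lambda)=S(\infty)+\int_\lambda^\infty (x-\lambda)f(x)\,dx\, ,\qquad \lambda\ge\lambda_0\, ,
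\end{equation}
for a measurable function $f\ge0$. Nothing more can be said in general, because every $f\geq 0$ that makes the integral finite already occurs for a coherent state.

This follows from an upper bound for $S''=f$. Let $P\geq0$ be the generator of the modular translations, and let $\Phi$ be a vector inducing the state. For $0<\gamma<1$ and every Borel set $A$ of finite Lebesgue measure $|A|$, we prove
\begin{equation}\label{intro2}
\int_A S''(x)\,dx\le C_\gamma\,\big(\Phi,P\min(1,|A|P)^\gamma\,\Phi\big)\, ,
\end{equation}
where $C_\gamma$ depends on $\gamma$ only. So $S''$ can concentrate on a small set only if the state has large null momenta. In particular $\|S''\|_q\le C_q(\Phi,P^{2-1/q}\Phi)$ for $1\le q<\infty$. The estimates fail at $\gamma=1$ and at $q=\infty$.

The idea of the proof is to read $S''/2\pi$ as an energy density. By composing two relative modular flows, we stretch an interval $[a,b]$ by a factor two, and this halves the energy it contains. A Schwarz--Pick inequality shows that the operation changes the overlap with $\Phi$ only by $O(b-a)$. If $S''$ had a singular part, we could then remove a fixed amount of energy from $\Phi$ while moving it arbitrarily little, against the lower semicontinuity of the energy. The use of relative modular flow to rescale the energy on one side of a cut comes from \cite{CF}. Deriving absolute continuity from the closedness of an energy form is a familiar theme in the theory of Dirichlet forms \cite{BH}. Some results of \cite{CF,F} are needed along the way; we indicate them and include proofs.

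In the last section we return to the wedge regions of curved spacetimes considered in \cite{CLRR}.

\section{Entropy and inclusions of von Neumann algebras}

\subsection{Half-sided modular inclusions and relative modular operators}\label{prelim}
Scalar products are linear in the second variable. Let $\cR_1\subset\cR_0$ be von Neumann algebras on $\cH$ with a common cyclic and separating unit vector $\Omega$, and set $\omega=(\Omega,\cdot\,\Omega)$. The inclusion is \emph{half-sided modular} if $\Delta_0^{-it}\cR_1\Delta_0^{it}\subset\cR_1$ for $t\ge0$, with $\Delta_0$ the modular operator of $(\cR_0,\Omega)$. By \cite{Bo,Wi,AZ}, there is then a unitary group $U(x)=e^{ixP}$, with $P\ge0$ and $U(x)\Omega=\Omega$, such that the algebras
\[
\cR_x=U(x)\cR_0U(-x)\, ,\qquad x\in\bR\, ,
\]
decrease with $x$ and give the original algebra at $x=1$. The modular data $\Delta_x,J_x$ of $(\cR_x,\Omega)$ satisfy
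\begin{equation}\label{borchers}
\Delta_x^{it}P\Delta_x^{-it}=e^{-2\pi t}P\, ,\qquad J_xPJ_x=P\, ,\qquad
\Delta_b^{it}\Delta_a^{-it}=U\big((b-a)(1-e^{-2\pi t})\big)\, .
\end{equation}
Every normal state of $\cR_x$ is a vector state. For a unit vector $\Phi$, with $\varphi=(\Phi,\cdot\,\Phi)$, we write
\[
S_\Phi(x)=S^{\cR_x}(\varphi\|\omega)\, ,\qquad \bar S_\Phi(x)=S^{\cR'_x}(\varphi\|\omega)
\]
for Araki's relative entropies. The function $S_\Phi$ is non-increasing, with limit $S_\Phi(\infty)$. The \emph{energy} of a vector $\Psi$ is $E(\Psi)=\|P^{1/2}\Psi\|^2\in[0,\infty]$.

Let $\cP_x$ be the natural cone of $(\cR_x,\Omega)$ \cite{Ha}. For a unit vector $\Psi$, let $\xi_x(\Psi)$ and $\bar\xi_x(\Psi)$ be the vectors in $\cP_x$ that induce the same state as $\Psi$ on $\cR_x$ and on $\cR'_x$, respectively. We set
\[
\Theta_x(\Psi)=\tfrac12E\big(\xi_x(\Psi)\big)\, ,\qquad \bar\Theta_x(\Psi)=\tfrac12E\big(\bar\xi_x(\Psi)\big)\, .
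\]
When $\Phi$ is fixed, we abbreviate $S=S_\Phi$ and $\Theta(x)=\Theta_x(\Phi)$. We denote by $\cF_x$ the set of vectors that induce the same state as $\Phi$ on $\cR_x$. These sets increase with $x$.

Let $D_x$ be the relative modular operator of $\varphi$ and $\Omega$ on $\cR_x$. It is the positive selfadjoint operator such that $\cR_x\Omega$ is a core for $D_x^{1/2}$ and
\begin{equation}\label{defD}
\|D_x^{1/2}B\Omega\|^2=\varphi(BB^*)\, ,\qquad B\in\cR_x\, .
\end{equation}
Its support is the support of $\varphi|_{\cR_x}$, which fixes every vector of $\cF_x$. Complex powers and the logarithm of $D_x$ are set to zero on its kernel. We use the following standard facts \cite{Ar,AM,OP}, which do not require $\varphi$ to be faithful.
\begin{itemize}
\item $D_x^{it}=u_x(t)\Delta_x^{it}$, where the Connes cocycle $u_x(t)$ is a partial isometry in $\cR_x$.
\item $D_x^{it}$ implements the modular group of $\varphi$ on the reduced algebra. In particular $D_x^{it}\cF_x=\cF_x$.
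\item If $\Psi\in\cF_x$, then $\bar S_\Psi(x)=(\Psi,\log D_x\,\Psi)$, and the negative part of $\log D_x$ has finite expectation in $\Psi$.
\item For $\xi=\xi_x(\Phi)$ we have $\varphi(u_x(t))=(\xi,D_x^{it}\xi)$ and $\bar S_\xi(x)=S(x)$.
\end{itemize}

We shall also use the \emph{amplified inclusion} $\cR_x\otimes M_2(\bC)\otimes1$ on $\cH\otimes\bC^2\otimes\bC^2$, with reference vector $\Omega\otimes2^{-1/2}(e_1\otimes e_1+e_2\otimes e_2)$. It is half-sided modular, with modular operators $\Delta_x\otimes1\otimes1$ and generator $P\otimes1\otimes1$.

\subsection{Regularity in the translation parameter}
\begin{theorem}\label{main}
Consider a half-sided modular inclusion of von Neumann algebras and a unit vector $\Phi$ with $S_\Phi(\lambda_0)<\infty$. Then
\begin{itemize}
\item[(i)] $S_\Phi$ is $C^1$ on $(\lambda_0,\infty)$, and $S'_\Phi$ is absolutely continuous on $[a,\infty)$ for every $a>\lambda_0$;
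\item[(ii)] the function $f=S''_\Phi$ is non-negative almost everywhere, and \eqref{intro1} holds.
\end{itemize}
Conversely, let $c\geq0$, and let $f\ge0$ be measurable with $\int_{\lambda_0}^\infty(x-\lambda_0)f(x)dx<\infty$. Then there are a half-sided modular inclusion and a unit vector $\Phi$ such that $S_\Phi(\lambda)=c+\int_\lambda^\infty(x-\lambda)f(x)dx$ for $\lambda\geq\lambda_0$.
\end{theorem}

In \cite[Thm.~2.8]{CLRR} the regularity is stated on the closed half-line. The endpoint has to be left out in general, even for coherent states: for $\lambda_0=0$ and $f(x)=x^{-1}\chi_{(0,1)}(x)$, the right derivative at $0$ is $-\infty$.

\begin{theorem}\label{bound}
For each $\gamma\in(0,1)$ there is a constant $C_\gamma$ such that \eqref{intro2} holds for every half-sided modular inclusion, every unit vector $\Phi$ with $S_\Phi(\lambda_0)<\infty$, and every Borel set $A\subset(\lambda_0,\infty)$ of finite measure. For each $q\in[1,\infty)$ there is a constant $C_q$ such that, in the same generality,
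\begin{equation}\label{Lq}
\|S''_\Phi\|_{L^q(\lambda_0,\infty)}\le C_q\,(\Phi,P^{2-1/q}\Phi)\, .
\end{equation}
The first statement is false for $\gamma=1$, and the second is false for $q=\infty$.
\end{theorem}

From now on $\gamma\in(0,1)$ is fixed. The symbols $\lesssim$, $\asymp$ and $C$ refer to constants that depend only on $\gamma$. We put
\[
n(p)=p\min(1,p)^\gamma\, ,\qquad N(\Psi)=\|n(P)^{1/2}\Psi\|^2\, .
\]
Thus $N(\Psi)\le E(\Psi)\le N(\Psi)+\|\Psi\|^2$. The theorems rest on two propositions. The first is due to Faulkner \cite[Thm.~1 and Lemma~5]{F}, extending \cite{CF}, and is proved in Section~\ref{first}. The second is the main new estimate, and is proved in Section~\ref{stretch}.

\begin{proposition}\label{flux}
If $S(\lambda_0)<\infty$, then $\Theta$ is finite and non-increasing on $(\lambda_0,\infty)$, and
\[
S(a)-S(b)=2\pi\int_a^b\Theta(x)\,dx\, ,\qquad \lambda_0\le a<b\, .
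\]
\end{proposition}

\begin{proposition}\label{key}
Suppose that $S(\lambda_0)<\infty$ and $E(\Phi)<\infty$. For finitely many non-overlapping intervals $[a_j,b_j]\subset[\lambda_0,\infty)$ of total length $L$,
\[
\sum_j\big(\Theta(a_j)-\Theta(b_j)\big)\lesssim (1+L)\,N(\Phi)\, .
\]
\end{proposition}

\begin{proof}[Proof of Theorems \ref{main} and \ref{bound}]
The converse in Theorem \ref{main} and the negative statements in Theorem \ref{bound} are proved in Section \ref{coherent}.

Assume first that $E(\Phi)<\infty$. For $\kappa>0$, the inclusion $\cR_\kappa\subset\cR_0$ is half-sided modular with generator $\kappa P$. For this inclusion the function $\Theta$ is replaced by $x\mapsto\kappa\Theta(\kappa x)$. Applying Proposition \ref{key} to it, with $\kappa=L$, we get
\begin{equation}\label{scaled}
\sum_j\big(\Theta(a_j)-\Theta(b_j)\big)\lesssim\big(\Phi,P\min(1,LP)^\gamma\Phi\big)\, .
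\end{equation}
By dominated convergence, the right hand side tends to zero as $L\to0$. So $\Theta$ is absolutely continuous on $[\lambda_0,\infty)$.

For a general $\Phi$ and $a>\lambda_0$, the vector $\xi_a(\Phi)$ has finite energy by Proposition \ref{flux}. It has the same functions $S$ and $\Theta$ as $\Phi$ on $[a,\infty)$, so $\Theta$ is absolutely continuous there. Since $S'=-2\pi\Theta$, this gives $(i)$. The function $\Theta$ is monotone and integrable, hence it vanishes at infinity. Therefore $2\pi\Theta(x)=\int_x^\infty f$ with $f=S''\geq0$, and $(ii)$ follows by Tonelli's theorem.

In Theorem \ref{bound} we may assume $E(\Phi)<\infty$. Then $\|f\|_1=2\pi\Theta(\lambda_0)\le2\pi E(\Phi)$ by Lemma \ref{cut}$(i)$ below, which is the case $q=1$. Inequality \eqref{scaled} is \eqref{intro2} for a finite union of intervals, and the general case follows by approximating $A$ in measure. Consequently the decreasing rearrangement of $f$ satisfies
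\[
f^*(\tau)\le\frac1\tau\int_0^\tau f^*\le C_\gamma\int\frac{p\min(1,\tau p)^\gamma}{\tau}\,d\nu(p)\, ,
\]
with $\nu$ the spectral measure of $P$ in $\Phi$. Given $1<q<\infty$, choose $\gamma>1-1/q$. The norm of the integrand in $L^q(\bR_+,d\tau)$ is then a finite constant times $p^{2-1/q}$, and Minkowski's inequality gives \eqref{Lq}.
\end{proof}

\subsection{The energy on one side of a cut}
We first show that a cut splits the energy exactly, and splits $N$ up to constants. The identities for $E$ in this section are due to \cite{CF} and \cite[Lemmas 5 and 6]{F}. We also need the estimates for $N$, and the following lemma gives both at once.

\begin{lemma}\label{measures}
Let $\nu_0,\nu_1$ be finite positive measures on $[0,\infty)$, and set $\chi_j(y)=\int(1-e^{iyp})d\nu_j(p)$. If
\[
|\Im\chi_1(y)-\Im\chi_0(y)|\le2\big(\Re\chi_0(y)\,\Re\chi_1(y)\big)^{1/2}\, ,\qquad y>0\, ,
\]
then $\int p\,d\nu_1=\int p\,d\nu_0$ and $\int n\,d\nu_1\asymp\int n\,d\nu_0$, infinite values being allowed.
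\end{lemma}
\begin{proof}
If both first moments are infinite, there is nothing to prove. By symmetry, suppose that $\int p\,d\nu_0<K<\infty$. Averaging the hypothesis against $ke^{-ky}dy$, $k>0$, we get
\begin{equation}\label{mr}
|m_1-m_0|\le2\sqrt{r_0r_1}\, ,\qquad m_j(k)=\int\frac{kp}{k^2+p^2}\,d\nu_j\, ,\quad r_j(k)=\int\frac{p^2}{k^2+p^2}\,d\nu_j\, .
\end{equation}
Since $2kp\le k^2+p^2$, we have $m_0,r_0\le K/k$ and $-kr_1'\le m_1$. So $w=(r_1+K/k)^{1/2}$ satisfies
\[
-2ww'\le 2Kk^{-2}+2K^{1/2}k^{-3/2}r_1^{1/2}\le4K^{1/2}k^{-3/2}w\, .
\]
As $w(\infty)=0$, integration gives $w\le4\sqrt{K/k}$. Then $km_1\le9K$ by \eqref{mr}, and $\int p\,d\nu_1=\lim_{k\to\infty}km_1$ is finite. Now $kr_j\to0$ by dominated convergence, so \eqref{mr} shows that the first moments are equal.

Multiply \eqref{mr} by $k$ and subtract the common first moment. We obtain
\[
|g_1-g_0|\le2k\sqrt{r_0r_1}\, ,\qquad g_j(k)=\int\frac{p^3}{k^2+p^2}\,d\nu_j\, .
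\]
Because $0<\gamma<1$,
\[
\int_0^1\frac{p^3k^{\gamma-1}}{k^2+p^2}\,dk\asymp n(p)\, ,\qquad \int_0^1\frac{p^2k^{\gamma}}{k^2+p^2}\,dk\lesssim n(p)\, ;
\]
this is clear for $p\ge1$, and follows by the substitution $k=pu$ for $p<1$. Integrate the inequality for $g_1-g_0$ against $k^{\gamma-1}dk$ on $(0,1)$. By the Cauchy--Schwarz inequality, the finite numbers $N_j=\int n\,d\nu_j$ satisfy $N_1\lesssim N_0+\sqrt{N_0N_1}$. Hence $N_1\lesssim N_0$, and the reverse bound follows in the same way.
\end{proof}

\begin{lemma}\label{four}
Let $\Psi$ be a unit vector, and let $v\in\cR_x$, $v'\in\cR'_x$ be partial isometries with $v^*v\Psi=v'^*v'\Psi=\Psi$. Then
\[
E(v\Psi)+E(v'\Psi)=E(\Psi)+E(vv'\Psi)\, ,\qquad N(v\Psi)+N(v'\Psi)\asymp N(\Psi)+N(vv'\Psi)\, .
\]
\end{lemma}
\begin{proof}
We may assume that $v,v'$ are unitary. Indeed, in the amplified inclusion we can replace $\Psi$ by $\Psi\otimes e_1\otimes e_1$, replace $v$ by the unitary $\left(\begin{smallmatrix}v&1-vv^*\\1-v^*v&v^*\end{smallmatrix}\right)$, and dilate $v'$ likewise on the last factor.

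Set $P_1=P$, $P_2=v^*Pv$, $P_3=(vv')^*Pvv'$, $P_4=v'^*Pv'$. For $y>0$ the operator $U(y)v^*U(-y)v$ lies in $\cR_x$, so it commutes with $v'$. This means that
\[
e^{iyP_1}e^{-iyP_2}=e^{iyP_4}e^{-iyP_3}\, .
\]
Let $z_j=(\Psi,(1-e^{iyP_j})\Psi)$ and $\alpha_j=(e^{-iyP_j}-1)\Psi$, so that $\|\alpha_j\|^2=2\Re z_j$. Taking expectations in $\Psi$,
\[
1-z_1-\bar z_2+(\alpha_1,\alpha_2)=1-z_4-\bar z_3+(\alpha_4,\alpha_3)\, .
\]
Hence
\[
|\Im(z_2+z_4-z_1-z_3)|\le\|\alpha_1\|\|\alpha_2\|+\|\alpha_3\|\|\alpha_4\|\le2\big(\Re(z_1+z_3)\,\Re(z_2+z_4)\big)^{1/2}\, .
\]
Apply Lemma \ref{measures}, with $\nu_0$ the sum of the spectral measures of $P_1,P_3$ in $\Psi$, and $\nu_1$ the sum of those of $P_2,P_4$.
\end{proof}

For vectors of finite energy, we set
\[
Q(\Psi_1,\Psi_2)=N(\Psi_1)+N(\Psi_2)+\|\Psi_1-\Psi_2\|^2\, .
\]
Since $p^2\le n(p)\max(1,p)$, every Borel function $F$ with $|F(p)|\le p$ satisfies, in the form sense,
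\begin{equation}\label{CS}
|(\Psi,F(P)\eta)|\le N(\Psi)^{1/2}\,\|\max(1,P)^{1/2}\eta\|\, .
\end{equation}
For $\eta=\Psi_2-\Psi_1$ we have $\|\max(1,P)^{1/2}\eta\|^2\le\|\eta\|^2+N(\eta)\le2Q(\Psi_1,\Psi_2)$. It follows that, for $|y|\le1$,
\begin{align}
|E(\Psi_1)-E(\Psi_2)|&\le4\,Q(\Psi_1,\Psi_2)\, ,\label{el1}\\
\|(U(y)-1)\Psi_1\|^2&\le2|y|\,N(\Psi_1)\, ,\label{el2}\\
|\Re(\Psi_1,(U(y)-1)\Psi_2)|&\le3|y|\,Q(\Psi_1,\Psi_2)\, .\label{el3}
\end{align}
For \eqref{el1} take $F(p)=p$. Inequality \eqref{el2} is the bound $|e^{iyp}-1|^2\le2|y|n(p)$. For \eqref{el3}, write $\Psi_2=\Psi_1+\eta$, use \eqref{CS}, and note that $2\Re(\Psi_1,(1-U(y))\Psi_1)$ is the left hand side of \eqref{el2}.

\begin{lemma}\label{cut}
Let $x\in\bR$.
\begin{itemize}
\item[(i)] For every unit vector $\Psi$,
\[
E(\Psi)=\Theta_x(\Psi)+\bar\Theta_x(\Psi)\, ,\qquad N(\Psi)\asymp N(\xi_x(\Psi))+N(\bar\xi_x(\Psi))\, .
\]
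\item[(ii)] If $\Psi\in\cF_x$ has finite energy, then
\[
E(D_x^{-it}\Psi)-\Theta(x)=e^{-2\pi t}\big(E(\Psi)-\Theta(x)\big)\, ,\qquad t\in\bR\, ,
\]
and $N(D_x^{-it}\Psi)\lesssim N(\Psi)$ for $t\ge0$.
\item[(iii)] $\Theta(x)=\inf_{\Psi\in\cF_x}E(\Psi)$. In particular $\Theta$ is non-increasing.
\item[(iv)] $|\Theta_x(\Psi_1)-\Theta_x(\Psi_2)|\lesssim Q(\Psi_1,\Psi_2)$ for unit vectors $\Psi_1,\Psi_2$ of finite energy.
\end{itemize}
\end{lemma}
\begin{proof}
We drop the index $x$.

$(i)$ Write $\Psi=v'\xi$, with $\xi=\xi(\Psi)$ and $v'\in\cR'$ a partial isometry such that $v'^*v'\xi=\xi$. Put $v=Jv'J$. Then $v\xi=J\Psi$. The vector $vv'\xi=v\Psi$ lies in $\cP$ and induces the same state as $\Psi$ on $\cR'$, so it equals $\bar\xi(\Psi)$. Apply Lemma \ref{four} to $\xi$, recalling that $J$ commutes with $P$.

$(ii)$ The vector $D^{-it}\Psi=u(-t)\Delta^{-it}\Psi$ belongs to $\cF$, and induces the same state as $\Delta^{-it}\Psi$ on $\cR'$. As $\Delta^{-it}$ preserves $\cP$, its two representatives in the cone are $\xi(\Psi)$ and $\Delta^{-it}\bar\xi(\Psi)$. Both claims follow from $(i)$ and \eqref{borchers}, since $n$ is increasing.

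$(iii)$ By $(i)$, $E\ge\Theta$ on $\cF$. If $\Theta$ is finite, take $\Psi=\xi(\Phi)$ in $(ii)$ and let $t\to+\infty$.

$(iv)$ Write $\Psi_j=v_j'\xi_j$ as in $(i)$. The sesquilinear form $\langle B_1,B_2\rangle=(\xi_1,JB_1J\,B_2\xi_2)$ on $\cR'$ is positive, because $JBJB$ preserves the self-dual cone $\cP$. With $B=v_1'^*v_2'$ we get
\[
|(\Psi_1,\Psi_2)|^2=|\langle1,B\rangle|^2\le\langle1,1\rangle\langle B,B\rangle\le(\xi_1,\xi_2)\, .
\]
Hence $\|\xi_1-\xi_2\|^2\le2\|\Psi_1-\Psi_2\|^2$, which is the inequality of Araki and Yamagami \cite{AY}. By $(i)$, $Q(\xi_1,\xi_2)\lesssim Q(\Psi_1,\Psi_2)$, and \eqref{el1} concludes the proof.
\end{proof}

\subsection{The first derivative}\label{first}
We say that a family of contractions $V(t)$ has \emph{rate} $r\in\bR$ at a unit vector $\Psi$ if
\[
(\Psi,V(t)\Psi)=1+irt+o(t)\, ,\qquad t\to0\, .
\]
In this case $V(t)^*$ has rate $-r$, and both $\|(V(t)-1)\Psi\|^2$ and $\|(V(t)^*-1)\Psi\|^2$ are $o(t)$. From $V_1V_2-1=(V_1-1)+(V_2-1)+(V_1-1)(V_2-1)$ we see that rates add under products.

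The characteristic function of a random variable with integrable negative part is differentiable at $0$ if and only if the mean is finite, and then the derivative is $i$ times the mean. Indeed, differentiability implies that averages of independent copies converge in probability to a finite limit, which is the mean by the strong law; the converse is dominated convergence. So, by the facts in Section \ref{prelim}, $D_x^{it}$ has a rate at $\Psi\in\cF_x$ if and only if $\bar S_\Psi(x)<\infty$, and the rate is $\bar S_\Psi(x)$. Likewise, if $S(x)<\infty$, then $u_x(t)$ has rate $S(x)$ at every $\Psi\in\cF_x$.

Given $a<b$, set $\ell=b-a$ and
\begin{equation}\label{defW}
W(t)=D_b^{it}D_a^{-it}=u_b(t)\,U\big(\ell(1-e^{-2\pi t})\big)\,u_a(t)^*\, .
\end{equation}

\begin{lemma}\label{schur}
The function $W$ extends to a weakly continuous, contraction-valued function on the strip $0\le\Im z\le1/2$, analytic in the interior. If $S(a)<\infty$ and $\Psi\in\cF_a$ has finite energy, then $W(t)$ has rate
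\[
\rho(\Psi)=2\pi\ell E(\Psi)-S(a)+S(b)
\]
at $\Psi$, and $(\Psi,W(iy)\Psi)=1-\rho(\Psi)y+o(y)$ as $y\downarrow0$. In particular $\rho(\Psi)\ge0$.
\end{lemma}
\begin{proof}
By \eqref{defD}, the domain of $D_b^{1/2}$ is contained in that of $D_a^{1/2}$, and $\|D_a^{1/2}\eta\|=\|D_b^{1/2}\eta\|$ on it. Take $\eta_b,\eta_a$ in the spectral subspaces of $D_b,D_a$ for a set $\{0\}\cup[k^{-1},k]$. The entire function $(D_b^{-i\bar z}\eta_b,D_a^{-iz}\eta_a)$ is bounded on the strip. It is bounded by $\|\eta_b\|\|\eta_a\|$ on the real line, and also for $z=t+i/2$, where it equals $(D_a^{1/2}D_b^{-it-1/2}\eta_b,D_a^{-it}\eta_a)$. The first claim follows by the three lines theorem and density.

The rate is obtained by adding the rates of the three factors in \eqref{defW}. The function $z^{-1}\big((\Psi,W(z)\Psi)-1\big)$ is $O(1/|z|)$ in the strip, and tends to $i\rho(\Psi)$ as $z\to0$ along the real axis. By the Phragm\'en--Lindel\"of theorems \cite[\S5.6]{Ti}, it is bounded near $0$ and has the same limit from inside the strip.
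\end{proof}

\begin{lemma}\label{twosided}
If $S(a)$ and $\Theta(a)$ are finite, then $2\pi\ell\,\Theta(b)\le S(a)-S(b)\le2\pi\ell\,\Theta(a)$.
\end{lemma}
\begin{proof}
The upper bound follows from $\rho\geq0$ and Lemma \ref{cut}$(iii)$.

For the lower bound take $\Psi=\xi_a(\Phi)$. It has finite energy, and $\bar S_\Psi(a)=S(a)$ is finite. As $D_b^{it}\Psi=W(t)D_a^{it}\Psi$, we get $\bar S_\Psi(b)=\bar S_\Psi(a)+\rho(\Psi)<\infty$. The conjugation $J_0$ maps $\cR'_x$ to $\cR_{-x}$ and $\cP_x$ to $\cP_{-x}$, and it commutes with $P$. So the upper bound, for the vector $J_0\Psi$ and the interval $[-b,-a]$, gives
\[
\rho(\Psi)=\bar S_\Psi(b)-\bar S_\Psi(a)\le2\pi\ell\,\bar\Theta_b(\Psi)=2\pi\ell\big(E(\Psi)-\Theta(b)\big)\, .
\]
This is the lower bound.
\end{proof}

\begin{lemma}\label{approx}
If $S(a)<\infty$, then $\varphi|_{\cR_a}$ is a norm limit of states $\psi_k$ that are induced by vectors of finite energy and satisfy $\sup_kS^{\cR_a}(\psi_k\|\omega)<\infty$.
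\end{lemma}
\begin{proof}
All states and entropies refer to $\cR_a$. We recall Araki's perturbation theory \cite{Ar73}, \cite[Ch.~12]{OP}, \cite[Sect.~5]{DJP}. For selfadjoint $h\in\cR_a$, let $\Omega^h=e^{(\log\Delta_a+h)/2}\Omega$, let $\psi^h$ be the associated normalised state, and let $c(h)=\log\|\Omega^h\|^2$. Then $S(\psi\|\omega)\ge\psi(h)-c(h)$ for every normal state $\psi$, with equality for $\psi=\psi^h$. The vector $\Omega^h$ is norm continuous along bounded, strongly convergent sequences of $h$. If $h$ is entire analytic for the modular group, then $\psi^h$ belongs to the convex set $\cK$ of states dominated by a multiple of $\omega$.

Let $T$ be the convex function on the selfadjoint part of the predual that equals $S(\cdot\|\omega)$ on $\cK$ and $+\infty$ elsewhere. Given $h$, choose entire selfadjoint $h_k\to h$ strongly and boundedly. Then
\[
\psi^{h_k}(h)-T(\psi^{h_k})=c(h_k)+\psi^{h_k}(h-h_k)\to c(h)\, .
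\]
So the Legendre transform satisfies $T^*\ge c$, and $T^{**}(\varphi)\le S(\varphi\|\omega)$. By the Fenchel--Moreau theorem, $T^{**}$ is the lower semicontinuous hull of $T$. Hence $\varphi$ is a norm limit of states in $\cK$ with bounded entropies.

It remains to approximate $\psi\in\cK$ without increasing the entropy. Write $\psi=(\Omega,B\,\cdot\,\Omega)$ with $B\in\cR_a'$ positive. For $0<\eps<1$, take a smooth probability density $g$ supported in $(0,\eps)$, and set
\[
B_\eps=\eps+(1-\eps)\int g(y)\,U(-y)BU(y)\,dy\in\cR_a'\, .
\]
This operator is positive, invertible and norm-smooth for $\mathrm{Ad}\,U$. So its square root is norm-smooth, and $B_\eps^{1/2}\Omega$ lies in the domain of $P$. This vector induces the state $\eps\omega+(1-\eps)\int g(y)\,\psi\circ\mathrm{Ad}\,U(y)\,dy$, which tends to $\psi$ in norm as $\eps\to0$. Its entropy is at most $S(\psi\|\omega)$, by convexity, lower semicontinuity and monotonicity.
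\end{proof}

\begin{proof}[Proof of Proposition \ref{flux}]
Apply Lemma \ref{approx} at $a=\lambda_0$, and let $b>\lambda_0$. By Lemma \ref{twosided}, the values of $\Theta_b$ on the approximating states are bounded. The map from states to $\cP_b$ is norm continuous and $E$ is lower semicontinuous, so $\Theta(b)<\infty$. Summing Lemma \ref{twosided} over fine partitions gives the integral formula for $a>\lambda_0$. Finally $S(a)\to S(\lambda_0)$ as $a\downarrow\lambda_0$, by monotonicity and lower semicontinuity, since $S(a)=S_{U(\lambda_0-a)\Phi}(\lambda_0)$.
\end{proof}

\subsection{Stretching an interval}\label{stretch}
In this section $S(\lambda_0)$ and $E(\Phi)$ are finite, and $\lambda_0\le a<b$. Define $t_0$ by $e^{-2\pi t_0}=2$, and set
\[
W=W(t_0)=u_b(t_0)\,U(-\ell)\,u_a(t_0)^*\, ,\qquad \delta=\Theta(a)-\Theta(b)\, ,\qquad \eps(\Psi)=E(\Psi)-\Theta(b)\, .
\]
Note that $\eps\ge0$ on $\cF_b$. Heuristically, $W$ leaves the excitations in $[b,\infty)$ where they are, spreads those in $[a,b]$ over $[a-\ell,b]$, and moves the others to the left by $\ell$.

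\begin{lemma}\label{pick}
Let $\Psi,\Psi_1,\Psi_2\in\cF_a$ have finite energy. Then $W\Psi\in\cF_b$, and
\begin{align}
E(W\Psi)&=E(\Psi)-\delta/2\, ,\label{gain}\\
|(\Psi_1,(W-1)\Psi_2)|&\le\ell\sqrt{\eps(\Psi_1)\,\eps(\Psi_2)}\, .\label{cost}
\end{align}
\end{lemma}
\begin{proof}
By Lemma \ref{cut}$(ii)$, the vector $D_a^{-it_0}\Psi\in\cF_a\subset\cF_b$ has energy $2E(\Psi)-\Theta(a)$. Then $D_b^{it_0}$ halves its excess over $\Theta(b)$. This gives \eqref{gain}.

Put $\Psi_3=D_a^{-it_0}\Psi_2$, so that $\eps(\Psi_3)\le2\eps(\Psi_2)$. For an analytic, contraction-valued function on the open strip, the Pick kernel
\[
\frac{i\,\big(1-W(w)^*W(z)\big)}{\sinh\pi(z-\bar w)}
\]
is positive definite. This is the usual statement for the upper half-plane \cite{RR}, in the variable $e^{2\pi z}$. With $w=iy$ and $z=t_0+iy$, the Cauchy--Schwarz inequality for the kernel reads
\[
\big|(\Psi_1,\Psi_2)-(W(w)\Psi_1,W(z)\Psi_2)\big|^2\le|\sinh\pi(t_0+2iy)|^2\;\frac{1-\|W(w)\Psi_1\|^2}{\sin2\pi y}\;\frac{1-\|W(z)\Psi_2\|^2}{\sin2\pi y}\, .
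\]
We have $W(z)\Psi_2=D_b^{it_0}W(iy)\Psi_3$. Therefore, by Lemma \ref{schur},
\begin{align*}
\|W(w)\Psi_1\|&\ge|(\Psi_1,W(iy)\Psi_1)|=1-\rho(\Psi_1)y+o(y)\, ,\\
\|W(z)\Psi_2\|&\ge|(\Psi_3,W(iy)\Psi_3)|=1-\rho(\Psi_3)y+o(y)\, ,
\end{align*}
and $W(iy)\Psi_j\to\Psi_j$ in norm for $j=1,3$. Letting $y\downarrow0$, we obtain
\[
|(\Psi_1,(1-W)\Psi_2)|^2\le\pi^{-2}\sinh^2(\pi t_0)\,\rho(\Psi_1)\rho(\Psi_3)\, .
\]
Now $\sinh^2(\pi t_0)=1/8$, and $\rho(\Psi_j)\le2\pi\ell\,\eps(\Psi_j)$ by Lemma \ref{twosided}. This proves \eqref{cost}.
\end{proof}

The estimate \eqref{cost} involves the whole energy to the left of $b$. To get the sharp bound we must replace it by $N$. We do so by removing almost all the energy to the left of $a$ from two vectors at the same time.

\begin{lemma}\label{decouple}
Let $\Psi\in\cF_a$ have finite energy. There is a partial isometry $v'\in\cR'_a$, with $v'^*v'$ fixing $\Phi$ and $\Psi$, such that $\hat\Phi=v'\Phi$ and $\hat\Psi=v'\Psi$ satisfy
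\[
Q(\hat\Phi,\hat\Psi)\lesssim Q(\Phi,\Psi)\, ,\qquad E(\hat\Phi)+E(\hat\Psi)-2\Theta(a)\lesssim Q(\Phi,\Psi)\, .
\]
\end{lemma}
\begin{proof}
Write $Q=Q(\Phi,\Psi)$. If $Q=0$, both energies vanish and we take $v'=1$. Otherwise consider, in the amplified inclusion, the unit vectors
\[
\Xi=2^{-1/2}(\Phi\otimes e_1+\Psi\otimes e_2)\otimes e_1\, ,\qquad \Xi_0=2^{-1/2}\,\Phi\otimes(e_1+e_2)\otimes e_1\, .
\]
We have $Q(\Xi,\Xi_0)\le2Q$, and $\Theta_a(\Xi_0)\le\Theta(a)$ by Lemma \ref{cut}$(iii)$. So Lemma \ref{cut}$(iv)$ gives $\Theta_a(\Xi)\le\Theta(a)+CQ$.

Let $\tilde D$ be the relative modular operator of the state of $\Xi$ at the cut $a$, and let $\hat\Xi=\tilde D^{-it}\Xi$. By Lemma \ref{cut}$(ii)$, for $t>0$ large enough,
\begin{equation}\label{hatXi}
E(\hat\Xi)\le\Theta(a)+(C+1)Q\, ,\qquad N(\hat\Xi)\lesssim N(\Xi)\le Q\, .
\end{equation}
The operator $\tilde D^{-it}$ is the product of an element of $\cR_a\otimes M_2(\bC)\otimes1$ and $\Delta_a^{-it}\otimes1\otimes1$. Hence
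\[
\hat\Xi=2^{-1/2}(\hat\Phi\otimes e_1+\hat\Psi\otimes e_2)\otimes e_1
\]
for some $\hat\Phi,\hat\Psi\in\cH$. Since $\hat\Xi$ and $\Xi$ induce the same state on $\cR_a\otimes M_2(\bC)\otimes1$, the map
\[
B_1\Phi+B_2\Psi\mapsto B_1\hat\Phi+B_2\hat\Psi\, ,\qquad B_1,B_2\in\cR_a\, ,
\]
is well defined and isometric. It extends to a partial isometry $v'\in\cR_a'$. The estimates follow from \eqref{hatXi} and $\|\hat\Phi-\hat\Psi\|=\|\Phi-\Psi\|$.
\end{proof}

\begin{lemma}\label{finecost}
If $\ell\le1$ and $\Psi\in\cF_a$ has finite energy, then
\[
|\Re(\Phi,(W-1)\Psi)|\lesssim\ell\,\big(Q(\Phi,\Psi)+\delta\big)\, .
\]
\end{lemma}
\begin{proof}
Take $v',\hat\Phi,\hat\Psi$ from Lemma \ref{decouple}, and write $K=Q(\Phi,\Psi)+\delta$. Then $\hat\Phi,\hat\Psi\in\cF_a$ and $\eps(\hat\Phi)+\eps(\hat\Psi)\lesssim K$.

The operator $v'^*$ commutes with $u_a(t_0)^*$, and $U(-\ell)v'^*U(\ell)\in\cR'_{a-\ell}$ commutes with $u_b(t_0)$. So $Wv'^*=U(-\ell)v'^*U(\ell)W$. As $\Psi=v'^*\hat\Psi$, we get
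\[
(\Phi,W\Psi)=\big(v'U(\ell)\Phi,\,U(\ell)W\hat\Psi\big)\, .
\]
Put $X=U(\ell)-1$ and $Y=W-1$. Then $v'U(\ell)\Phi=\hat\Phi+v'X\Phi$ and $U(\ell)W\hat\Psi=\hat\Psi+X\hat\Psi+U(\ell)Y\hat\Psi$. Expanding,
\begin{align*}
(\Phi,Y\Psi)={}&(X\Phi,\Psi)+(\hat\Phi,X\hat\Psi)+(\hat\Phi,Y\hat\Psi)\\
&+(X^*\hat\Phi,Y\hat\Psi)+\big(v'X\Phi,\,X\hat\Psi+U(\ell)Y\hat\Psi\big)\, .
\end{align*}
The real parts of the first two terms are $\lesssim\ell K$ in absolute value, by \eqref{el3}. The same bound holds for the third term by \eqref{cost}. By \eqref{el2}, the vectors $X\Phi$, $X^*\hat\Phi$, $X\hat\Psi$ have squared norms $\lesssim\ell K$. By \eqref{cost}, also
\[
\|Y\hat\Psi\|^2=-2\Re(\hat\Psi,Y\hat\Psi)\le2\ell\,\eps(\hat\Psi)\lesssim\ell K\, .
\]
This bounds the last two terms.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
For $\Psi$ of finite energy and $x\geq\lambda_0$, set
\[
g(\Psi)=E(\Phi)-E(\Psi)-\|\Psi-\Phi\|^2\, ,\qquad G(x)=\sup\{g(\Psi):\Psi\in\cF_x\, ,\ E(\Psi)<\infty\}\, .
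\]
Thus $G(x)$ measures the energy that can be removed from $\Phi$ by a small change to the left of $x$. The function $G$ is non-decreasing, and $G\ge g(\Phi)=0$. With $\eta=\Psi-\Phi$ and $r=(E(\eta)+\|\eta\|^2)^{1/2}$, inequality \eqref{CS} gives
\[
g(\Psi)=-2\Re(P^{1/2}\Phi,P^{1/2}\eta)-r^2\le2N(\Phi)^{1/2}r-r^2\, .
\]
Hence $G\le N(\Phi)$. Moreover, if $g(\Psi)\ge0$, then $r^2\le4N(\Phi)$ and so $Q(\Phi,\Psi)\le3N(\Phi)+2r^2\le11N(\Phi)$.

Let $\ell=b-a\le1$, and let $\Psi\in\cF_a$ satisfy $g(\Psi)\geq0$. By \eqref{gain} and Lemma \ref{finecost},
\[
G(b)\ge g(W\Psi)=g(\Psi)+\frac\delta2+2\Re(\Phi,(W-1)\Psi)\ge g(\Psi)+\frac\delta2-C\ell\big(N(\Phi)+\delta\big)\, .
\]
Take the supremum over $\Psi$. If also $C\ell\le1/4$, we obtain
\[
\Theta(a)-\Theta(b)\le4\big(G(b)-G(a)\big)+4C\,(b-a)\,N(\Phi)\, .
\]
Both sides are additive under subdivision of $[a,b]$, so this holds for all $\lambda_0\le a<b$. Now sum over the intervals $[a_j,b_j]$. The increments of $G$ add up to at most $N(\Phi)$, and the proposition follows.
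\end{proof}

\subsection{Coherent states and optimality}\label{coherent}
Consider the second quantisation of the Schr\"odinger half-sided modular inclusion. Its one-particle vectors are the real distributions $\phi$ on $\bR$, modulo constants, with $\int_0^\infty p|\hat\phi(p)|^2dp<\infty$. This integral is a constant multiple of $\iint|\phi(x)-\phi(y)|^2(x-y)^{-2}dx\,dy$. By \cite[Prop.~2.1, Prop.~2.9 and Thm.~2.13]{CLRR}, the coherent unit vector $\Phi$ associated with $\phi$ has entropy
\begin{equation}\label{wave}
S_\Phi(\lambda)=\pi\int_\lambda^\infty(x-\lambda)\,\phi'(x)^2\,dx\, .
\end{equation}

\begin{proof}[Proof of the converse in Theorem \ref{main}]
By translation we may take $\lambda_0=0$. Let $\phi$ be the even function $\phi(x)=\int_1^{|x|}(f/\pi)^{1/2}$. For $r>1$, Minkowski's inequality in the variable $\log x$ gives
\[
\int_0^\infty|\phi(rx)-\phi(x)|^2\,\frac{dx}x\le(\log r)^2\int_0^\infty x\,\phi'(x)^2dx\, .
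\]
As $\phi$ is even, it follows that
\[
\iint_{\bR^2}\frac{|\phi(x)-\phi(y)|^2}{(x-y)^2}\,dx\,dy\le8\iint_{0<x<y}\frac{|\phi(x)-\phi(y)|^2}{(x-y)^2}\,dx\,dy\le\frac8\pi\int_1^\infty\frac{(\log r)^2}{(r-1)^2}\,dr\int_0^\infty xf(x)\,dx\, .
\]
This is finite. So $\phi$ is a one-particle vector, and \eqref{wave} settles the case $c=0$. For $c>0$, tensor with the trivial inclusion $\bC^2\subset\bC^2$, with reference state $(e^{-c},1-e^{-c})$ and state $(1,0)$.
\end{proof}

\begin{proof}[Proof of the negative statements in Theorem \ref{bound}]
The Sobolev space $H^{1/2}(\bR)$ is not locally contained in $L^\infty$. So there is a real $\phi\in H^{3/2}(\bR)$, compactly supported in $(0,\infty)$, with $\phi'$ essentially unbounded. For its coherent vector, $(\Phi,P^2\Phi)=m_2+m_1^2$, where $m_1,m_2$ are the first two moments of the one-particle generator in $\phi$. These are finite, and so is $S_\Phi(0)$. But $S''_\Phi=\pi\phi'^2$ is essentially unbounded, so \eqref{Lq} fails for $q=\infty$. Inequality \eqref{intro2} with $\gamma=1$ would give $\int_AS''_\Phi\le C|A|(\Phi,P^2\Phi)$ for all $A$, so it fails too.
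\end{proof}

The order $2-1/q$ of the moment in \eqref{Lq} is the only possible one. Indeed, take $\lambda_0=0$ and replace $\Phi$ by $\Delta_0^{-it}\Phi$. With $\kappa=e^{-2\pi t}$, this multiplies $\|S''_\Phi\|_q$ by $\kappa^{2-1/q}$ and $(\Phi,P^\alpha\Phi)$ by $\kappa^\alpha$. We have not determined the best constants, nor whether a finite moment of every order slightly above two forces $S''_\Phi$ to be bounded.

\section{Relative entropy on stationary spacetimes}
We use the geometric notions of \cite[Sect.~3]{CLRR}. Let $\cW$ be a wedge in a globally hyperbolic spacetime: an open, connected, causally convex region, invariant under a Killing flow $\Lambda$ that is timelike and complete in $\cW$. Let $\cV\subset\cW$ be a half-invariant subregion, so that $\Lambda_s\cV\subset\cV$ for $s\ge0$.

Let $\cO\mapsto\cR(\cO)$ be an isotonous net of von Neumann algebras on $\cW$. We assume that a unit vector $\Omega$ is cyclic for $\cR(\cV)$ and separating for $\cR(\cW)$, and that the modular operator $\Delta$ of $(\cR(\cW),\Omega)$ acts by
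\begin{equation}\label{KMS}
\Delta^{-it}\cR(\cO)\Delta^{it}=\cR(\Lambda_{\beta t}\cO)\, ,\qquad t\in\bR\, ,
\end{equation}
for some $\beta>0$. This holds if $\omega$ is a $\beta$-KMS state for $\Lambda$ with the Reeh--Schlieder property. The field need not be free.

\begin{corollary}\label{spacetime}
Let $\varphi$ be any normal state of $\cR(\cW)$. Set $\Sigma(s)=S^{\cR(\Lambda_s\cV)}(\varphi\|\omega)$ and $k=2\pi/\beta$. If $\Sigma(s_0)<\infty$, then $\Sigma$ is $C^1$ on $(s_0,\infty)$ and $\Sigma'$ is locally absolutely continuous there. The function $h=\Sigma''-k\Sigma'$ is non-negative almost everywhere, and
\[
\Sigma(s)=\Sigma(\infty)+\frac1k\int_s^\infty\big(1-e^{k(s-r)}\big)h(r)\,dr\, ,\qquad s\ge s_0\, .
\]
\end{corollary}
\begin{proof}
By \eqref{KMS}, the inclusion $\cR(\cV)\subset\cR(\cW)$ is half-sided modular. By \eqref{borchers}, $\cR(\Lambda_s\cV)=\cR_\lambda$ with $\lambda=e^{ks}$. So $\Sigma(s)=S_\Phi(e^{ks})$, for any vector $\Phi$ inducing $\varphi$. Apply Theorem \ref{main}, and note that $h(s)=k^2e^{2ks}S''_\Phi(e^{ks})$.
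\end{proof}

The corollary covers the Klein--Gordon field in the situations of \cite[Prop.~3.5 and Cor.~3.6]{CLRR}, including the Hartle--Hawking--Israel state outside a Schwarzschild black hole, now with arbitrary normal states in place of coherent ones. It also covers null translated wedges in any Minkowski theory with the Bisognano--Wichmann property. There $P$ is a null component of the momentum, and Theorem \ref{bound} bounds the second null derivative of the relative entropy in terms of the distribution of this component alone.

\end{document}
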